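\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\SH}{{\rm SH}}
\newcommand{\Sm}{{\rm Sm}}
\newcommand{\KGL}{{\rm KGL}}
\newcommand{\MGL}{{\rm MGL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Hom}{Hom}
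\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Cellularity of equivariant algebraic K-theory and cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for every finite group $G$ of order invertible in an
algebraically closed base field, whether the motivic spectra of
$G$-equivariant algebraic K-theory and cobordism can be built from induced
representation spheres. For K-theory this is always possible. For
cobordism, and for the flag varieties of all representations, it is
possible exactly when the Sylow subgroups of $G$ are abelian. We also
exhibit a one-dimensional reductive group whose K-theory spectrum admits
no such cell structure.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}
A motivic spectrum is called cellular if it can be assembled from spheres.
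Most motivic spectra are not cellular, but those which are can be handled
much as in topology. Equivalences between them are detected on homotopy
groups, and they obey K\"unneth and universal coefficient theorems. It is
therefore a basic question about any cohomology theory of algebraic
varieties whether its representing spectrum is cellular.

The notion is due to Dugger and Isaksen \cite{DI}, who proved that the
spectra $\KGL$ and $\MGL$ of algebraic K-theory and cobordism are
cellular. Both proofs rest on the Schubert decomposition of
Grassmannians. For varieties with a group action, motivic homotopy theory
was developed in \cite{HKO} and \cite{H2}, among other places, and a
spectrum $\KGL_G$ representing Thomason's equivariant K-theory
\cite{Tho} is constructed in \cite{H3}. Gepner and Heller \cite{GH}
introduced geometric fixed points and isotropy separation in this setting.

Equivariant cell structures are best understood for abelian groups. Joshua
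and Krishna \cite{JK} proved K\"unneth and base change formulas in
K-theory for diagonalizable groups, using schemes built from
representations. Cellular objects in equivariant motivic homotopy theory
are studied in the recent preprint \cite{GC}, where the cellularity of
$\KGL_G$ is deduced from that of the Grassmannians of multiples of the
regular representation. When $G$ is abelian, every representation has an
invariant full flag and the Schubert cells are again representations.

A non-abelian group leaves no full flag of its regular representation
invariant. To our knowledge, the cellularity of $\KGL_G$ and of $\MGL_G$
has been open for general finite groups. The purpose of this paper is to
settle both questions. The two answers are different. In particular, the
argument through Grassmannians cannot be extended to all finite groups,
although its conclusion for K-theory remains true.

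\subsection{Overview of the main results}
We work over an algebraically closed field $k$. By a {\sl group} we mean a
smooth, linearly reductive affine algebraic group over $k$. Thus the order
of a finite group is always invertible in $k$. Representations are
finite-dimensional, and a $G$-scheme is assumed to be a locally closed
invariant subscheme of the projective space of a representation.

For a representation $V$, let $T^V = V/(V \setminus 0)$ be its motivic
sphere. If $G$ is finite, a motivic $G$-spectrum is {\sl cellular} if it
is obtained by shifts and colimits from the induced spheres
$\Ind_K^G(T^{A} \wedge T^{-B})$, where $K \subseteq G$ is a subgroup and
$A, B$ are representations of $K$. The definition for all groups is
Definition~\ref{defn:cell}. Our negative results hold a fortiori if fewer
cells are allowed.

\begin{thm}\label{thm:main-1}
The spectrum $\KGL_G$ is cellular for every finite group $G$.
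\end{thm}

The second result determines when the geometric building blocks of
$\KGL_G$ are themselves cellular. The subscript $(p)$ denotes localization
at a prime $p$.

\begin{thm}\label{thm:main-2}
For a finite group $G$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item The Sylow $p$-subgroups of $G$ are abelian.
\item The Thom spectrum $\Th(\xi)_{(p)}$ is cellular for every
representation $V$ of $G$ and every ${\rm GL}(V)$-equivariant vector
bundle $\xi$ on a partial flag variety of $V$.
\item The spectrum $(\P(k[G])_+)_{(p)}$ is cellular.
\item The spectrum $(\MGL_G)_{(p)}$ is cellular.
\end{enumerate}
In particular, $\MGL_G$ is cellular if and only if all Sylow subgroups of
$G$ are abelian.
\end{thm}

For example, $\MGL_G$ is cellular for $G = A_5$ but not for $G = S_4$. The
implication $(1) \Rightarrow (2)$ uses the theorem of Kessar and Malle
\cite{KM} on blocks with abelian defect groups, and through it the
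classification of finite simple groups. Theorems~\ref{thm:main-1}
and~\ref{thm:main-3} and the necessity of (1) do not depend on it.

The last result shows that the finiteness of $G$ cannot be dropped from
Theorem~\ref{thm:main-1}. We do not attempt a classification for groups of
positive dimension.

\begin{thm}\label{thm:main-3}
Assume that ${\rm char}(k) \neq 2$. Let $G \subset {\rm GL}_2$ be
generated by the scalar matrices and the quaternion group $Q_8$. Then
$\KGL_G$ is not cellular.
\end{thm}

All three theorems are governed by the Brauer classes which obstruct the
extension of representations from a subgroup $H$ to its normalizer. These
classes appear in the $H$-fixed loci of flag varieties, and they prevent
cellularity. On K-theory, passing to geometric fixed points inverts an
Euler class. For finite $H$ this inverts the order of $H$, and the Brauer
classes no longer matter. For $H = \G_m$ it inverts no prime.

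The paper is organized as follows. Section~\ref{section:Review} recalls
what we need about equivariant motivic spectra. In
\S~\ref{section:Criterion}, we prove a criterion for cellularity in terms
of geometric fixed points. We apply it to K-theory in
\S~\ref{section:K}, which proves Theorem~\ref{thm:main-1}, and to flag
varieties in \S~\ref{section:Flag}. In \S~\ref{section:Obstruction}, we
obtain an obstruction from a K\"unneth property and complete the proofs of
Theorems~\ref{thm:main-2} and~\ref{thm:main-3}.

\section{A review of equivariant motivic spectra and their cells}
\label{section:Review}
This section fixes the notation and lists the known results which we use.

\subsection{The stable homotopy category}
Let $\Sm^G$ be the category of smooth $G$-schemes and let $\SH^G$ be the
stable equivariant motivic $\infty$-category over $k$ of \cite{H2}. We
denote its unit by $\one$, the shift by $[1]$, and homotopy classes of
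maps by $[-,-]$. For $M \in \SH^G$ and $U \in \Sm^G$, put
\[
M_i(U) = [U_+[i], M].
\]
The Thom spectrum $\Th(\xi)$ of an equivariant vector bundle $\xi$ on $X$
is the cofiber of $(\xi \setminus 0)_+ \to X_+$. We write $T$ for the
sphere of the trivial one-dimensional representation. Properties
(S1)--(S4) below are found in \cite[\S\S~2--4 and 6]{H2} and \cite{GH}.

\begin{enumerate}
\item[(S1)]
The functor $\Sm^G \to \SH^G$, $X \mapsto X_+$, is the universal symmetric
monoidal functor to a stable presentably symmetric monoidal
$\infty$-category with the following properties. It takes $\emptyset$ to
zero, Nisnevich squares to pushouts, and torsors under equivariant vector
bundles to equivalences, and it makes every $T^V$ invertible. The objects
$T^{-V} \wedge X_+$ are compact generators of $\SH^G$.
\item[(S2)]
If $Z \subseteq X$ is a closed immersion in $\Sm^G$ with normal bundle
$\nu$, then $X/(X \setminus Z) \simeq \Th(\nu)$, compatibly with the maps
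from $Z_+$ (purity). Over every $X \in \Sm^G$ there is a torsor under an
equivariant vector bundle whose total space is affine (Jouanolou's
device).
\item[(S3)]
A homomorphism $G' \to G$ induces a symmetric monoidal, colimit preserving
functor $\SH^G \to \SH^{G'}$. We denote it by $\Res$ for an inclusion and
by $\Inf$ for a surjection. For finite groups $K \subseteq G$, the functor
$\Res$ has a left adjoint $\Ind_K^G$ which is also a right adjoint. One
has $\Ind(X_+) = (G \times^K X)_+$ and
$\Ind(A \wedge \Res B) \simeq \Ind(A) \wedge B$. The object $(G/K)_+$ is
dualizable and self-dual.
\item[(S4)]
For $u : U \to \Spec(k)$ in $\Sm^G$, the pull-back
$u^* : \SH^G \to \SH^G(U)$ has a left adjoint $u_\sharp$, and
$u_\sharp u^* M \simeq U_+ \wedge M$. If a finite group $W$ acts freely on
$U$, then $\SH^W(U) \simeq \SH(U/W)$. Under this equivalence, a smooth
scheme $Y$ over $U/W$ corresponds to $Y \times_{U/W} U$.
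\end{enumerate}

We also use three non-equivariant facts. For a scheme $Y$ of finite type
over $k$, the pull-backs from $\SH(Y)$ to the residue fields of $Y$ are
jointly conservative \cite[Proposition~B.3]{BH}. For a field $F$, the
endomorphism ring of $\one \in \SH(F)$ is the Grothendieck--Witt ring
${\rm GW}(F)$ (Morel's theorem, see \cite[Theorem~10.12]{BH}). Finally,
maps out of compact objects are continuous for cofiltered limits of base
schemes with affine transition maps \cite[Appendix~C]{H1}.

\subsection{K-theory and cobordism}
Let $K^G_*(U)$ be the equivariant K-groups of $U$ and let $R(G)$ be the
representation ring. For regular $U$, these groups vanish in negative
degrees and agree with the K-groups of equivariant coherent sheaves
\cite{Tho}. The commutative ring spectrum $\KGL_G \in \SH^G$ has the
following properties \cite{H3}.

\begin{enumerate}
\item[(K1)]
There are natural multiplicative isomorphisms
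$(\KGL_G)_i(U) \cong K^G_i(U)$ for $U \in \Sm^G$.
\item[(K2)]
For $G' \to G$, there is a ring map from the pull-back of $\KGL_G$ to
$\KGL_{G'}$ which induces the pull-back of K-groups. It is an equivalence
if $G' \subseteq G$. If a finite group $W$ acts freely on $U$, then
$\Inf \KGL \to \KGL_W$ becomes an equivalence over $U$. Hence
$(\Inf \KGL)_i(U) = K_i(U/W)$.
\item[(K3)]
Koszul complexes define Thom isomorphisms
$\KGL_G \wedge \Th(\xi) \simeq \KGL_G \wedge X_+$, which are natural and
multiplicative. The map $\one \to T^V$ induces multiplication by the Euler
class $e(V) = \sum_i (-1)^i [\wedge^i V^\vee] \in R(G)$.
\end{enumerate}

For a smooth projective variety $X$ over a field $F$ and a finite \'etale
$F$-scheme $Y$, duality \cite[\S~6]{H2} and (K3) give
\begin{equation}\label{eqn:dual}
(\KGL \wedge X_+)_i(Y) \cong K_i(X \times_F Y).
\end{equation}

Suppose that $G$ is finite and put $\rho = k[G]$. Let $\Gr_n$ be the
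Grassmannian of subspaces of dimension $n|G|$ in
$\rho^{\oplus n} \oplus \rho^{\oplus n}$, with tautological bundle
$\gamma_n$. Adding the new copy of $\rho$ in the first summand gives maps
$\Gr_n \to \Gr_{n+1}$ along which $\gamma_{n+1}$ restricts to
$\gamma_n \oplus \rho$. Following tom Dieck's definition in topology
\cite{tD1}, one sets
\begin{equation}\label{eqn:MGL}
\MGL_G = \colim_n \ T^{-n\rho} \wedge \Th(\gamma_n).
\end{equation}

\subsection{Cellular spectra}
A full subcategory is {\sl localizing} if it is closed under shifts in
both directions, cofibers and sums. It is then closed under colimits and
retracts.

\begin{defn}\label{defn:cell}
A {\sl cell} in $\SH^G$ is an object $T^{-V} \wedge \Th(\xi)$, where $V$
is a representation of $G$ and $\xi$ is an equivariant vector bundle on a
homogeneous space $G/K$. A spectrum is {\sl cellular} if it lies in the
localizing subcategory generated by the cells. A spectrum $M$ is
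{\sl acyclic} if $[C[i], M] = 0$ for all cells $C$ and all $i \in \Z$.
\end{defn}

For finite $G$, the cells are exactly the objects
$\Ind_K^G(T^A \wedge T^{-B})$. Indeed, every representation $B$ of $K$ is
a summand of the restriction of a representation of $G$.

\begin{lem}\label{lem:formal}
The following hold for finite groups.
\begin{enumerate}
\item Smash products, $\Res$, $\Inf$ and $\Ind$ preserve cellular spectra.
\item Every $M$ lies in a cofiber sequence $M^c \to M \to M^a$ with $M^c$
cellular and $M^a$ acyclic. A cellular acyclic spectrum is zero.
\item Acyclic spectra are stable under colimits, under $\Res$, and under
smash product with cellular spectra.
\item $M$ is cellular if and only if $M_{(p)}$ is cellular for all primes
$p$.
\end{enumerate}
\end{lem}
\begin{proof}
Each operation in (1) takes cells to finite sums of cells, since a finite
set with a group action is a union of orbits. Assertion (2) holds for any
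set of compact objects. Compactness also shows that acyclic spectra are
stable under colimits. They are stable under $\Res$ because $\Ind$
preserves cells. If $M$ is acyclic, $C$ is a cell and
$D = T^A \wedge T^{-B}$, then (S3) gives
\[
[C[i], \Ind(D) \wedge M] = [\Res(C) \wedge D^{-1}[i], \Res M] = 0.
\]
This proves (3). In (4), the localizations of a cellular spectrum are
colimits of copies of it, and so are cellular. Conversely, if all
$M_{(p)}$ are cellular, then each $(M^a)_{(p)}$ is cellular and acyclic,
hence zero. Since $\SH^G$ is compactly generated, $M^a = 0$.
\end{proof}

\section{A fixed point criterion for cellularity}\label{section:Criterion}
We first collect some cellular schemes. We then show that cellularity can
be tested one isotropy group at a time. The constructions in
\S\S~\ref{subsection:Free}--\ref{subsection:Phi} are those of
\cite[\S~4.2]{MV} and \cite{GH}. We include the proofs since they are
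short, and since we need one case in which the group is not finite.

\subsection{Two kinds of cellular schemes}
Let $K$ be a finite group.

\begin{lem}\label{lem:arrangement}
Let $A$ be a representation of $K$. Let $\sL$ be a finite $K$-stable set
of proper linear subspaces of $A$ which is closed under intersection, and
let $A^\circ$ be the complement of their union. Then $A^\circ_+$ is
cellular.
\end{lem}
\begin{proof}
We use induction on $\dim A$, for all finite groups at once. Let
$A_j \subseteq A$ be the complement of the members of $\sL$ of dimension
less than $j$. Then $A_0 = A$ is cellular and $A_{\dim A} = A^\circ$. For
$L \in \sL$, let $K_L$ be its stabilizer and let $L^\circ \subseteq L$ be
the complement of the members of $\sL$ properly contained in $L$. By
purity,
\[
A_j/A_{j+1} \simeq \bigoplus_L \Ind_{K_L}^K (L^\circ_+ \wedge T^{A/L}),
\]
where $L$ runs through representatives of the $K$-orbits of members of
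dimension $j$. These quotients are cellular by induction, and the lemma
follows.
\end{proof}

\begin{lem}\label{lem:BB}
Let $X$ be a smooth projective $(K \times \G_m)$-scheme with finitely many
$\G_m$-fixed points. If $\xi$ is a $(K \times \G_m)$-equivariant vector
bundle on $X$, then $\Th(\xi)$ is cellular in $\SH^K$.
\end{lem}
\begin{proof}
Embed $X$ equivariantly in $\P(A)$. Let $X^{\ge c}$ be the closed
$K$-stable subset of points whose components of $\G_m$-weight less than
$c$ vanish. By \cite{BB}, the reduced scheme
$X^{\ge c} \setminus X^{\ge c+1}$ is the disjoint union of the attracting
cells $X_x$ of the fixed points $x$ of weight $c$, and each $X_x$ is the
spectrum of a positively graded polynomial ring.

Let $K_x$ be the stabilizer of $x$. By Maschke's theorem and the graded
Nakayama lemma, $X_x$ is isomorphic to a representation of $K_x$, and
every $(K_x \times \G_m)$-equivariant vector bundle on $X_x$ is pulled
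back from its fiber at $x$. Restrict $\xi$ to the open sets
$X \setminus X^{\ge c}$. This gives a finite filtration of $\Th(\xi)$. By
purity, its quotients are sums of cells
$\Ind_{K_x}^K T^{\xi_x \oplus \nu_x}$, where $\nu$ is the normal bundle of
$X_x$.
\end{proof}

\subsection{Free actions}\label{subsection:Free}
Let $W$ be a finite group. We call $U \in \Sm^W$ {\sl free} if $W$ acts
freely on it. Let $U_n \subseteq k[W]^{\oplus n}$ be the largest free open
subset, and put $EW_+ = \colim_n (U_n)_+$.

\begin{lem}\label{lem:free}
\begin{enumerate}
\item The spectrum $EW_+$ is cellular.
\item If $U$ is free, then $U_+ \wedge EW_+ \to U_+$ is an equivalence.
\item Let $M$ be a module over $\Inf \KGL$ such that $M_*(U) = 0$ for all
free $U$. Then $U_+ \wedge M = 0$ for all free $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) follows from Lemma~\ref{lem:arrangement}, applied to the
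fixed subspaces of the non-trivial subgroups.

For (2), we may assume by (S2) that $U$ is affine. An equivariant
embedding of $U$ in a representation gives a map $s: U \to U_m$ for some
$m$. So the projection $U \times U_n \to U$ has a section for $n \ge m$.
The inclusion $U \times U_n \to U \times U_{n+m}$ sends $(u,v)$ to
$(u,v,0)$. It is $\A^1$-homotopic to $(u,v) \mapsto (u,v,s(u))$, and then
to $(u,v) \mapsto (u,0,s(u))$, which factors through the projection. These
two facts show that the map in (2) induces a bijection on maps from any
compact object.

In (3), the category $\SH^W(U) \simeq \SH(U/W)$ is generated by the
objects $T^j \wedge Y_+$ with $Y$ smooth over $U/W$. The scheme
$Y \times_{U/W} U$ is free, and $T \wedge M \simeq M$ by (K3). Hence
$u^*M = 0$, and we conclude by (S4).
\end{proof}

\subsection{Geometric fixed points}\label{subsection:Phi}
Let $N$ be a group, let $H$ be a closed normal subgroup of finite index,
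and put $W = N/H$. Choose representations
$V_1 \subseteq V_2 \subseteq \cdots$ of $N$ with $V_n^H = 0$, such that
every representation $A$ with $A^H = 0$ embeds in some $V_n$. By
semisimplicity, for fixed $n$ such an $A$ also embeds in $V_m/V_n$ when
$m$ is large. Set $\wt E = \colim_n T^{V_n} \in \SH^N$.

\begin{prop}\label{prop:Phi}
There is a symmetric monoidal, colimit preserving functor
$\Phi^H : \SH^N \to \SH^W$ with $\Phi^H(X_+) = X^H_+$ and
$\Phi^H \circ \Inf \simeq {\rm id}$. For $M \in \SH^N$ and $D \in \SH^W$,
there are natural identifications
\[
\wt E \wedge \Inf \Phi^H M \simeq \wt E \wedge M, \qquad
[D, \Phi^H M] \cong [\Inf D, \wt E \wedge M].
\]
\end{prop}
\begin{proof}
Since $H$ is linearly reductive, the functor $X \mapsto X^H$ preserves
smoothness and torsors under vector bundles. It also preserves products
and Nisnevich squares, and it takes $T^A$ to $T^{A^H}$. Thus (S1) yields
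$\Phi^H$ and the equivalence $\Phi^H \circ \Inf \simeq {\rm id}$.

We claim that $X_+ \wedge \wt E = 0$ if $X^H = \emptyset$. We may assume
that $X$ is affine, and embed it in a representation $A$. The composite
$X \to A/A^H$ vanishes nowhere. Given $n$, the bundle $X \times V_m/V_n$
therefore has a nowhere vanishing invariant section for large $m$. So the
map $X_+ \wedge T^{V_n} \to X_+ \wedge T^{V_m}$ is null, which proves the
claim.

Taking $X = V_n \setminus 0$, we find that
$\wt E \to \wt E \wedge \wt E$ is an equivalence. Hence
$\wt E \wedge (-)$ is a symmetric monoidal localization of $\SH^N$. Now
let $X \in \Sm^N$ and let $\nu$ be the normal bundle of $X^H$. The claim
applies to $X \setminus X^H$ and to $\nu \setminus 0$. By purity, both
$X_+ \to \Th(\nu)$ and $X^H_+ \to \Th(\nu)$ become equivalences after
smashing with $\wt E$. The same is then true of $X^H_+ \to X_+$.

These inclusions are natural and compatible with products. By (S1), they
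extend to an equivalence
$\wt E \wedge \Inf \Phi^H (-) \simeq \wt E \wedge (-)$. Since
$\Phi^H \wt E = \one$, the functors $\Phi^H$ and $\wt E \wedge \Inf(-)$
are inverse equivalences between the localized category and $\SH^W$. The
second identification follows.
\end{proof}

By (S1), the functor $\Phi^H$ commutes with restriction to subgroups of
$N$ which contain $H$.

\begin{cor}\label{cor:PhiK}
Let $S \subseteq R(N)$ consist of the classes $e(A)$ with $A^H = 0$. For
every $\KGL_N$-module $M$ and every $U \in \Sm^W$, one has naturally
\[
(\Phi^H M)_*(U) \cong M_*(U)[S^{-1}].
\]
\end{cor}
\begin{proof}
By Proposition~\ref{prop:Phi} and the compactness of $U_+$, the left side
is $\colim_n (T^{V_n} \wedge M)_*(U)$. Now apply (K3).
\end{proof}

\subsection{The criterion}
Let $G$ be finite. For a subgroup $H$, let $N_H$ be its normalizer and put
$W_H = N_H/H$. We write $\Phi^H : \SH^G \to \SH^{W_H}$ for the restriction
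to $N_H$ followed by the functor of Proposition~\ref{prop:Phi}.

\begin{thm}\label{thm:criterion}
A spectrum $M \in \SH^G$ is cellular if and only if
$(EW_H)_+ \wedge \Phi^H M$ is cellular in $\SH^{W_H}$ for every subgroup
$H \subseteq G$.
\end{thm}
\begin{proof}
The functor $\Phi^H$ takes cells to finite sums of cells. So the condition
is necessary by Lemma~\ref{lem:free}(1).

Conversely, suppose that the condition holds for $M$. It then holds for
$M^a$ as well. We may therefore assume that $M$ is acyclic, and we have to
show that $M = 0$. For each $H$, Proposition~\ref{prop:Phi} gives
\[
\wt E \wedge \Inf\left((EW_H)_+ \wedge \Phi^H M\right) \simeq
\wt E \wedge \Inf (EW_H)_+ \wedge \Res M
\]
in $\SH^{N_H}$. By Lemma~\ref{lem:formal}, the left side is cellular and
the right side is acyclic. Both are thus zero. Lemma~\ref{lem:free}(2)
now shows that
\begin{equation}\label{eqn:layer}
\wt E \wedge U_+ \wedge \Res M = 0 \quad
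\text{for all free } U \in \Sm^{W_H}.
\end{equation}

Let $\sF$ be a set of subgroups of $G$ closed under conjugation and
passage to subgroups. We prove by induction on $\sF$ that
$X_+ \wedge M = 0$ whenever all stabilizers of $X \in \Sm^G$ lie in $\sF$.
The case of all subgroups and $X = \Spec(k)$ will finish the proof.

There is nothing to prove when $\sF$ is empty. Assume the statement for
$\sF$. It implies the same statement for $K$-schemes $X$ with
$K \subseteq G$, because $X_+$ is a summand of $\Res (G \times^K X)_+$.
Let $H$ be minimal among the subgroups not in $\sF$, and let $X$ have all
its stabilizers in $\sF$ or conjugate to $H$. Then $U = X^H$ is a free
$W_H$-scheme, and $Z = G \times^{N_H} U$ is a smooth closed subscheme of
$X$. Let $\nu$ be its normal bundle. The stabilizers of $X \setminus Z$
and of $\nu \setminus 0$ lie in $\sF$. Hence
\[
X_+ \wedge M \simeq \Th(\nu) \wedge M \simeq Z_+ \wedge M \simeq
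\Ind_{N_H}^G (U_+ \wedge \Res M).
\]
The stabilizers of the $N_H$-scheme $U \times (V_n \setminus 0)$ are
proper subgroups of $H$, and so lie in $\sF$. It follows that
$U_+ \wedge \Res M \simeq \wt E \wedge U_+ \wedge \Res M$. This vanishes
by~\eqref{eqn:layer}.
\end{proof}

\section{The K-theory spectrum of a finite group}\label{section:K}
Throughout this section, $N$ is a finite group, $H$ is a normal subgroup
of order $n$, and $W = N/H$. Put $V = k[N]/k[N]^H$ and $e = e(V)$. We can
take the multiples of $V$ as the sequence of representations in
\S~\ref{subsection:Phi}. Inverting the set $S$ of
Corollary~\ref{cor:PhiK} then amounts to inverting $e$.

We compute $K^N_*(U)[e^{-1}]$ for free $W$-schemes $U$. The concentration
on cyclic subgroups goes back to Segal \cite{Seg} and tom Dieck
\cite{tD2} in topology. Vistoli \cite{Vis} obtained it in algebraic
K-theory after inverting the order of the whole group. Here we must keep
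track of the primes which divide $|W|$ but not $n$.

\subsection{Representation rings}
The restriction of $V$ to $H$ is the sum of $|W|$ copies of the reduced
regular representation. An element $h \in H$ has a non-zero fixed vector
in that representation unless it generates $H$. Moreover,
$\prod_{\zeta^n = 1, \zeta \neq 1} (1-\zeta) = n$. So the (Brauer)
character of $\bar e = e|_H$ is
\begin{equation}\label{eqn:char}
\bar e(h) =
\begin{cases}
n^{|W|} & \text{if $h$ generates $H$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
In particular, $\bar e^2 = n^{|W|} \bar e$, and $\bar e = 0$ unless $H$ is
cyclic. Suppose that $H$ is cyclic, with a faithful character $\chi$. Then
$\bar e / n^{|W|}$ is the idempotent of
$R(H)[1/n] = \prod_{r \mid n} \Z[1/n, \zeta_r]$ which belongs to the
factor
\[
\Lambda = \Z[1/n, \zeta], \qquad \zeta = \zeta_n = \text{the image of } \chi.
\]

\begin{lem}\label{lem:x}
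Let $H$ be cyclic and let $C$ be its centralizer in $N$. There is an
element $x \in R(C)[1/n]$ with $x|_H = \chi$ which is a $\Z[1/n]$-linear
combination of representations on which $H$ acts through $\chi$.
\end{lem}
\begin{proof}
Let $\ell$ be a prime not dividing $n$ and let $Q$ be a Sylow
$\ell$-subgroup of $C$. Then $HQ = H \times Q$. The representation of $C$
induced from $\chi \otimes 1$ has dimension prime to $\ell$, and $H$ acts
on it through $\chi$. So the dimensions of such representations generate
the unit ideal of $\Z[1/n]$. Take for $x$ a combination of dimension one.
\end{proof}

\subsection{Inverting the Euler class}
Let $\varphi$ denote Euler's function.

\begin{prop}\label{prop:K}
Let $U$ be a free $W$-scheme.
\begin{enumerate}
\item If $H$ is not cyclic, then $K^N_*(U)[e^{-1}] = 0$.
\item Multiplication by $n$ is bijective on $K^N_*(U)[e^{-1}]$.
\end{enumerate}
If $H$ is cyclic, let $C$ and $x$ be as in Lemma~\ref{lem:x} and put
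$d = [N:C]$. Then the following maps, both given by pull-back followed by
$(z_i) \mapsto \sum_i x^i z_i$, are bijective.
\begin{enumerate}
\item[(3)] $\displaystyle \bigoplus_{i=0}^{\varphi(n)-1} K_*(U/W)[1/n]
\to K^N_*(U)[1/ne]$, when $C = N$.
\item[(4)] $\displaystyle \bigoplus_{i=0}^{d-1} K^N_*(U)[1/ne]
\to K^C_*(U)[1/ne]$.
\end{enumerate}
\end{prop}
\begin{proof}
We first reduce to a single orbit by d\'evissage, as in the proof of the
base change formula \cite[Theorem~4.1]{JK}. All groups in the statement
can be computed with coherent sheaves. Filter the categories of
equivariant coherent sheaves on $U$ by the dimension of the support in
$U/W$. The filtrations are finite. By the localization and d\'evissage
theorems \cite[\S\S~5 and 7]{Qui}, the K-groups of the successive
quotients are sums of the corresponding K-groups of the fibers of
$U \to U/W$. Each map in the statement, and also multiplication by $e$, is
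a linear combination of maps induced by exact functors which preserve the
filtrations. These functors are inflation, restriction, and tensor product
with a representation. Localization of modules is exact. By the five
lemma, we may therefore replace $U$ by a $W$-torsor over $\Spec(F)$, for a
field $F \supseteq k$.

Now $K^N_0(U)$ is the Grothendieck group of the finite-dimensional
$F$-algebra $\sO(U) \rtimes N$. It injects into the Grothendieck group of
the base change to $\bar F$, which is $R(H)$. The composite
$R(N) \to K^N_0(U) \to R(H)$ is restriction. We conclude that
\begin{equation}\label{eqn:star}
\text{the action of $r \in R(N)$ on $K^N_*(U)$ depends only on $r|_H$.}
\end{equation}
The same holds for $C$ in place of $N$, since $U$ is a finite disjoint
union of $C/H$-torsors over fields. Assertions (1) and (2) follow from
\eqref{eqn:char} and~\eqref{eqn:star}.

In (3), the group $H$ is central. Decomposing sheaves under $H$ gives
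$K^N_*(U) = \bigoplus_{i \in \Z/n} K^{(i)}_*$, where $H$ acts through
$\chi^i$ in the $i$-th summand, and $K^{(0)}_* = K_*(U/W)$. After
inverting $n$, multiplication by $x$ maps $K^{(i)}_*$ to $K^{(i+1)}_*$.
By~\eqref{eqn:star}, $x^n$ acts as the identity. Therefore
\[
K^N_*(U)[1/n] \cong K_*(U/W) \otimes_{\Z} R(H)[1/n].
\]
Inverting $e$ gives $K_*(U/W) \otimes_\Z \Lambda$. This proves (3),
because $1, \zeta, \ldots, \zeta^{\varphi(n)-1}$ is a basis of $\Lambda$
over $\Z[1/n]$.

In (4), the group $\Gamma = N/C$ acts faithfully on $H$, and hence on
$\Lambda$. By~\eqref{eqn:star}, the rings $R(N)[1/n]$ and $R(C)[1/n]$ act
on the localized K-groups through their images in $\Lambda$. The second
ring surjects onto $\Lambda$. Differences of distinct $n$-th roots of
unity are units in $\Lambda$. So the Vandermonde matrix
$(a(\zeta^i))_{a \in \Gamma,\, 0 \le i < d}$ is invertible, and there are
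$y_i \in \Lambda$ with $\sum_i a(\zeta^i) y_i = \delta_{a,1}$. Applying
elements of $\Gamma$ to this equation gives the first of the relations
\begin{equation}\label{eqn:dualbasis}
\sum_i a(\zeta^i)\, b(y_i) = \delta_{a,b}, \qquad
\sum_{a \in \Gamma} a(y_i \zeta^j) = \delta_{i,j}.
\end{equation}
The second follows since a one-sided inverse of a square matrix is
two-sided. We lift the $y_i$ to $R(C)[1/n]$.

Let ${\rm res}$ and ${\rm ind}$ be restriction and induction between
$K^N_*(U)$ and $K^C_*(U)$. Both are $R(N)$-linear. They satisfy the Mackey
formula ${\rm res} \circ {\rm ind} = \sum_{a \in \Gamma} a$ and the
projection formula ${\rm ind}(y \cdot {\rm res}\, z) = {\rm ind}(y) z$.
Moreover, ${\rm ind}(y)|_H = \sum_a a(y|_H)$ for $y \in R(C)$. Thus
\eqref{eqn:dualbasis} yields, in the localized groups,
\[
\sum_i x^i\, {\rm res}\,{\rm ind}(y_i z) = z, \qquad
{\rm ind}\Big(y_i \sum_j x^j\, {\rm res}\, z_j\Big) = z_i.
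\]
So $z \mapsto ({\rm ind}(y_i z))_i$ is inverse to the map in (4).
\end{proof}

\vskip .3cm

\noindent{\bf Proof of Theorem~\ref{thm:main-1}:}
Fix a subgroup $H \subseteq G$. Put $N = N_H$, $W = N/H$ and
$R = \Phi^H \KGL_N$. By Theorem~\ref{thm:criterion} and (K2), it suffices
to show that $EW_+ \wedge R$ is cellular. By Corollary~\ref{cor:PhiK},
\[
R_*(U) = K^N_*(U)[e^{-1}].
\]
All maps considered below are maps of modules over $\Inf \KGL$. So
Lemma~\ref{lem:free}(3) applies to their cofibers.

If $H$ is not cyclic, then $EW_+ \wedge R = 0$ by
Proposition~\ref{prop:K}(1). Let $H$ be cyclic of order $n$. By
Proposition~\ref{prop:K}(2),
\begin{equation}\label{eqn:step0}
EW_+ \wedge R \simeq EW_+ \wedge R[1/n].
\end{equation}

Since $(N/C)_+$ is self-dual, we can identify $(N/C)_+ \wedge \KGL_N$ with
the function spectrum from $(N/C)_+$ to $\KGL_N$. Its groups on $U$ are
$K^N_*(U \times N/C) = K^C_*(U)$. The classes $1, x, \ldots, x^{d-1}$ thus
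define a map of $\KGL_N$-modules
\[
\KGL_N[1/n]^{\oplus d} \to (N/C)_+ \wedge \KGL_N[1/n].
\]
After applying $\Phi^H$, it induces the map of
Proposition~\ref{prop:K}(4) on every free $U$. Put $W_0 = C/H$ and
$R_0 = \Res R = \Phi^H \KGL_C \in \SH^{W_0}$. We obtain
\begin{equation}\label{eqn:step1}
\begin{aligned}
(EW_+ \wedge R[1/n])^{\oplus d}
& \simeq (W/W_0)_+ \wedge EW_+ \wedge R[1/n] \\
& \simeq \Ind_{W_0}^W \left(\Res(EW_+) \wedge R_0[1/n]\right).
\end{aligned}
\end{equation}

Next, the classes $1, x, \ldots, x^{\varphi(n)-1}$ define a map
$\Inf \KGL[1/n]^{\oplus \varphi(n)} \to \KGL_C[1/n]$ in $\SH^C$. Applying
$\Phi^H$ gives a map $\Inf \KGL[1/n]^{\oplus \varphi(n)} \to R_0[1/n]$ in
$\SH^{W_0}$. By (K2), on a free $W_0$-scheme it induces the map of
Proposition~\ref{prop:K}(3) for the pair $H \subseteq C$. Since
$\Res(EW_+)$ is a colimit of free $W_0$-schemes, we get
\begin{equation}\label{eqn:step2}
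\Res(EW_+) \wedge R_0[1/n] \simeq
\Res(EW_+) \wedge \Inf \KGL[1/n]^{\oplus \varphi(n)}.
\end{equation}

The non-equivariant spectrum $\KGL$ is cellular \cite[Theorem~6.2]{DI}. By
Lemmas~\ref{lem:formal}(1) and~\ref{lem:free}(1), the
spectrum~\eqref{eqn:step2} is cellular, and hence so
is~\eqref{eqn:step1}. By~\eqref{eqn:step0}, $EW_+ \wedge R$ is a retract
of the latter. \hfill$\square$

\begin{cor}\label{cor:homology}
Let $G$ be finite. If a map $M \to M'$ in $\SH^G$ induces bijections on
maps from all shifts of cells, then so does
$\KGL_G \wedge M \to \KGL_G \wedge M'$. In particular, it induces an
isomorphism on equivariant K-homology.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main-1} and Lemma~\ref{lem:formal}(3) to the
cofiber.
\end{proof}

\section{Flag varieties for groups with abelian Sylow subgroups}
\label{section:Flag}
In this section, we prove the implication $(1) \Rightarrow (2)$ of
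Theorem~\ref{thm:main-2}. We need one fact from character theory and one
transfer argument.

\begin{lem}\label{lem:multfree}
Let $J$ be a finite group with abelian Sylow $p$-subgroups, and let $H$ be
a normal subgroup such that $J/H$ is a $p$-group. Then every irreducible
representation of $J$ restricts to a multiplicity-free representation of
$H$.
\end{lem}
\begin{proof}
Since $|J|$ is invertible in $k$, we may work with complex characters. Let
$\psi$ be an irreducible character of $J$, and let $\theta$ be an
irreducible constituent of $\psi|_H$ of multiplicity $m$. By the Clifford
correspondence, we may replace $J$ by the stabilizer of $\theta$. Then
$\psi|_H = m \theta$. The integer $m$ divides $[J:H]$, and so is a power
of $p$.

Let $B$ and $b$ be the $p$-blocks of $\psi$ and $\theta$. The block $b$ is
$J$-invariant. As $J/H$ is a $p$-group, $B$ is the only block covering
$b$. Consequently, a defect group $D$ of $B$ satisfies $DH = J$, and
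$D \cap H$ is a defect group of $b$ \cite[Chapter~9]{Nav}. Both defect
groups are abelian. By \cite[Theorem~1.1]{KM}, all irreducible characters
in a block with abelian defect groups have height zero. The $p$-parts of
the degrees therefore satisfy
\[
\psi(1)_p = \frac{|J|_p}{|D|} = \frac{|H|_p}{|D \cap H|} = \theta(1)_p.
\]
Hence $m = 1$.
\end{proof}

\begin{lem}\label{lem:Sylow}
Let $Q$ be a Sylow $p$-subgroup of a finite group $W$, and let
$M \in \SH^W$ be $p$-local. If $\Res M$ is cellular in $\SH^Q$, then
$EW_+ \wedge M$ is cellular.
\end{lem}
\begin{proof}
Put $D = (W/Q)_+$. Since $D$ is self-dual, its Euler characteristic is a
composite $\epsilon : \one \to D \wedge D \to \one$. Let $U$ be free. By
(S4), we view $u^*\epsilon$ as an endomorphism of the unit of $\SH(U/W)$.
Its pull-back to a residue field $F$ is an element of ${\rm GW}(F)$. This
element has rank $[W:Q]$, because over $\bar F$ the object $D$ becomes a
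sum of $[W:Q]$ copies of $\one$.

The kernel of the rank map is generated by the elements
$\langle a \rangle - 1$. Since $-1$ is a square in $F$, we have
$2\langle a \rangle = \langle a \rangle + \langle -a \rangle = 2$, and so
$(\langle a \rangle - 1)^2 = 0$. Thus our element is a unit in
${\rm GW}(F)_{(p)}$. The pull-backs to points are jointly conservative, so
$u^*\epsilon$ is a $p$-local equivalence.

It follows that $\epsilon$ acts invertibly on $U_+ \wedge M$ for all free
$U$, and hence on $EW_+ \wedge M$. This spectrum is therefore a retract of
$D \wedge D \wedge EW_+ \wedge M \simeq D \wedge EW_+ \wedge \Ind \Res M$,
which is cellular.
\end{proof}

\begin{prop}\label{prop:flag}
Let $G$ be a finite group with abelian Sylow $p$-subgroups. Let $X$ be a
partial flag variety of a representation $V$, and let $\xi$ be a
${\rm GL}(V)$-equivariant vector bundle on $X$. Then $\Th(\xi)_{(p)}$ is
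cellular.
\end{prop}
\begin{proof}
Let $H \subseteq G$, and let $J/H$ be a Sylow $p$-subgroup of $W_H$. We
have $\Phi^H \Th(\xi) = \Th(\xi^H)$, where $\xi^H$ is the bundle of
invariants on $X^H$. By Theorem~\ref{thm:criterion} and
Lemma~\ref{lem:Sylow}, it is enough to show that $\Th(\xi^H)$ is cellular
in $\SH^{J/H}$.

Write $V = V_1 \oplus \cdots \oplus V_r$ as a sum of irreducible
representations of $J$. Let $\G_m$ act on $V_j$ with weight $j$. Then
$J/H \times \G_m$ acts on the smooth projective scheme $X^H$ and on
$\xi^H$. A subspace of $V$ which is stable under $H$ and $\G_m$ is a sum
of $H$-stable subspaces of the $V_j$. By Lemma~\ref{lem:multfree}, each
$V_j$ has only finitely many of these. So $\G_m$ has finitely many fixed
points on $X^H$, and Lemma~\ref{lem:BB} applies.
\end{proof}

\section{A K\"unneth obstruction and its consequences}
\label{section:Obstruction}
To show that a spectrum is not cellular, we take geometric fixed points
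and twist by a generic torsor. Cells then become Tate twists of finite
\'etale schemes. We compare these with a Severi--Brauer variety.

\subsection{A K\"unneth property in degree zero}
Let $F$ be a field. Let $\sA$ be the localizing subcategory of
$\KGL$-modules in $\SH(F)$ generated by the modules $\KGL \wedge Y_+$,
with $Y$ finite \'etale over $F$. We call a module $M$ {\sl connective} if
$M_i(Y) = 0$ for all such $Y$ and all $i < 0$. The next lemma is a weight
argument of the kind used in \cite{Bon} and \cite{Tot}.

\begin{lem}\label{lem:Kunneth}
Let $M \in \sA$ be connective and let $X$ be a smooth $F$-variety. Then
every module map $\KGL \wedge X_+ \to M$ factors through
$\KGL \wedge Y_+$ for some finite \'etale $Y$.
\end{lem}
\begin{proof}
For finite \'etale $Y$ the object $Y_+$ is self-dual. Hence, for every
smooth $X'$,
\begin{equation}\label{eqn:neg}
[X'_+, \KGL \wedge Y_+[i]] = K_{-i}(X' \times_F Y) = 0 \quad (i \ge 1).
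\end{equation}
Let $M'$ be a sum of modules $\KGL \wedge Y_+$, with a map $M' \to M$
which is surjective on $(-)_0(Y)$ for all finite \'etale $Y$. Let $Q^0$ be
its cofiber. By~\eqref{eqn:neg}, $Q^0_i(Y) = 0$ for $i \le 0$.

Define $Q^{j+1}$ as the cofiber of the sum of all maps
$\KGL \wedge Y_+[i] \to Q^j$ with $i \ge 1$. Again by~\eqref{eqn:neg},
$Q^j_i(Y) = 0$ for all $j$ and all $i \le 0$. The colimit of the $Q^j$
lies in $\sA$ and receives no non-zero map from a shift of a generator. So
it is zero. On the other hand, the maps $[X_+, Q^j] \to [X_+, Q^{j+1}]$
are injective by~\eqref{eqn:neg}. Therefore $[X_+, Q^0] = 0$. The given
map thus lifts to $M'$, and by compactness to a finite partial sum.
\end{proof}

\subsection{A generic Severi--Brauer variety}\label{subsection:SB}
Let $P$ be a non-abelian finite $p$-group. Choose a central subgroup
$Z \subseteq [P,P]$ of order $p$ and a non-trivial character $\chi$ of
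$Z$. Put $W = P/Z$. Let $F_0$ be the function field of the affine space
$k[W]$, and let $F = F_0^W$. Pull-back to the generic point of $U_1/W$
gives, by (S4), a symmetric monoidal, colimit preserving functor
\[
\tau : \SH^W \to \SH(F), \qquad
\tau(Y_+) = Y^\tau_+, \quad Y^\tau = (Y \times \Spec F_0)/W.
\]
By (K3), $\KGL \wedge \tau(M) \in \sA$ whenever $M$ is cellular.

Let $V \neq 0$ be a representation of $P$ on which $Z$ acts through
$\chi$. Then $\dim V > 1$, and $X = \P(V)^\tau$ is a Severi--Brauer
variety. For a field extension $L/F$ and $u \in K_0(X_L)$, let $\deg(u)$
be the degree of $\det(u)$ on the projective space $X_{\bar L}$. The
following computation is standard in the study of Noether's problem
({\sl cf.} \cite{Sal}).

\begin{lem}\label{lem:degree}
If $L/F$ is finite and separable and $u \in K_0(X_L)$, then $p$ divides
$[L:F] \deg(u)$.
\end{lem}
\begin{proof}
The norm of $\det(u)$ is a line bundle on $X$ of degree
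$j = [L:F]\deg(u)$. It gives a $P$-linearization of $\sO(j)$ on
$\P(V) \times \Spec F_0$ in which $Z$ acts trivially. In the standard
linearization, $Z$ acts through $\chi^{-j}$. The ratio of the two is a
cocycle $c : P \to F_0^\times$ with $c|_Z = \chi^{j}$.

By unique factorization, $F_0^\times/k^\times$ is a permutation module. So
$H^1(P, F_0^\times/k^\times) = 0$, and $c$ differs by a coboundary from a
homomorphism $P \to k^\times$. Coboundaries are trivial on $Z$ because $Z$
acts trivially on $F_0$. Homomorphisms are trivial on $Z$ because
$Z \subseteq [P,P]$. Hence $\chi^j = 1$.
\end{proof}

From now on, $F'$ denotes a finite Galois extension of $F$ containing
$F_0$, and $M_0(F')$ stands for $M_0(\Spec F')$. Let $X'$ be an $F$-scheme
which becomes a finite disjoint union of products of Grassmannians over
$F'$. Then $\KGL \wedge X'_+$ becomes a finite free $\KGL$-module over
$F'$. This gives a natural isomorphism
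\begin{equation}\label{eqn:pairing}
(\KGL \wedge X'_+)_0(F') \cong \Hom(K_0(X'_{F'}), \Z).
\end{equation}
For $X' = X$, let $z$ be the element which corresponds to $\deg$.

\begin{prop}\label{prop:obstruction}
Let $M \in \sA$ be connective, and assume that $\Gal(F'/F)$ acts trivially
on $M_0(F')$ for every $F'$. Let $f : \KGL \wedge X_+ \to M$ be a module
map. Then $f(z) \in p \cdot M_0(F')$ for some $F'$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Kunneth}, $f$ is a composite
\[
\KGL \wedge X_+ \xrightarrow{u} \KGL \wedge Y_+ \xrightarrow{v} M,
\qquad Y = \coprod_j \Spec L_j.
\]
Choose $F'$ so that it splits $Y$. Then $(\KGL \wedge Y_+)_0(F')$ is the
free abelian group on $Y(F')$. Base change $u$ to $L_j$ and project to the
summand given by the tautological point of $Y(L_j)$. The result is a class
$u_j \in K_0(X_{L_j})$. The coefficient of $u(z)$ at each $F'$-point of
$\Spec L_j$ is $\deg(u_j)$. These $[L_j:F]$ points form one Galois orbit.
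So they have the same image $v_j \in M_0(F')$ under $v$. Thus
\[
f(z) = \sum_j [L_j:F] \deg(u_j)\, v_j,
\]
which is divisible by $p$ by Lemma~\ref{lem:degree}.
\end{proof}

\vskip .3cm

\noindent{\bf Proof of Theorem~\ref{thm:main-2}:}
Proposition~\ref{prop:flag} shows that (1) implies (2). Condition (2)
implies (3) by taking $\xi = 0$, and it implies (4) by~\eqref{eqn:MGL}.
The last assertion of the theorem follows from the equivalence of (1) and
(4) and Lemma~\ref{lem:formal}(4).

Suppose now that a Sylow $p$-subgroup $P$ of $G$ is not abelian, and that
(3) or (4) holds. We use the notation of \S~\ref{subsection:SB}, taking
for $V$ the $\chi$-eigenspace of $Z$ in $\rho = k[G]$. We define a
sequence $X \to X_1 \to X_2 \to \cdots$ of smooth projective $F$-schemes
as follows.

If (3) holds, let $X_n = (\P(\rho)^Z)^\tau$ for all $n$. It contains $X$
as a component. If (4) holds, let $X_n = (\Gr_n^Z)^\tau$. In this case the
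map $X \to X_1$ is induced by $\ell \mapsto \ell \oplus \bar\rho \subseteq
\rho \oplus \rho$, where $\bar\rho$ is the augmentation ideal of $k[G]$.
In both cases, the tautological bundle on $(X_n)_{F'}$ pulls back to a
bundle of degree $-1$ on $X_{F'}$.

Apply the functor $\KGL \wedge \tau \Phi^Z \Res^G_P(-)$ to the spectrum
which is assumed to be cellular. By (K3), the result is
\[
M = \colim_n\, (\KGL \wedge (X_n)_+)_{(p)},
\]
and it lies in $\sA$. It is connective by~\eqref{eqn:dual}.

Each component of $(X_n)_{F'}$ is a product of Grassmannians of
eigenspaces of $Z$. As $Z$ is central, $P$ preserves every eigenspace. So
$\Gal(F'/F)$ preserves every component and the isomorphism class of each
tautological bundle on it. The exterior powers of these bundles generate
the ring $K_0$ of the component. By~\eqref{eqn:pairing}, the Galois group
therefore acts trivially on
\[
M_0(F') = \colim_n\, \Hom(K_0((X_n)_{F'}), \Z_{(p)}).
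\]
For every $n$, the image of $z$ in the $n$-th term takes the value $-1$ on
the tautological bundle. So the image of $z$ in $M_0(F')$ is not divisible
by $p$, for any $F'$. This contradicts
Proposition~\ref{prop:obstruction}. \hfill$\square$

\vskip .3cm

\noindent{\bf Proof of Theorem~\ref{thm:main-3}:}
In \S~\ref{subsection:SB}, take $p = 2$, $P = Q_8$, $Z = \{\pm 1\}$ and
$V = k^2$. Let $H \cong \G_m$ be the group of scalar matrices. It is
central in $G$, and $G/H = W$. Put $M = \tau \Phi^H \KGL_G$. This is a
$\KGL$-algebra by (K2).

Suppose that $\KGL_G$ is cellular. For a homogeneous space $G/K$, the
scheme $(G/K)^H$ is empty unless $H \subseteq K$, and in that case it is
finite. Hence $M$ lies in the localizing subcategory of $\SH(F)$ generated
by the objects $T^j \wedge Y_+$ with $Y$ finite \'etale. This subcategory
is closed under smash products, and it contains $\KGL$
\cite[Theorem~6.2]{DI}. By the bar resolution, the module $M$ is a colimit
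of the free modules $\KGL \wedge (\KGL^{\wedge q} \wedge M)$. It follows
that $M \in \sA$.

Corollary~\ref{cor:PhiK} and passage to the generic point give
\[
M_i(Y) = K^G_i(Y \times_F \Spec F_0)[S^{-1}]
\]
for every smooth $F$-variety $Y$, where $G$ acts through $W$ on $F_0$. In
particular, $M$ is connective. If $Y$ is a scheme over $F'$, then the
quotient stack of $Y \times_F \Spec F_0$ by $G$ is $Y \times BH$. Writing
$t$ for the standard character of $H$, we get
\[
M_0(Y) = K_0(Y)[t^{\pm 1}][S^{-1}], \qquad
M_0(F') = \Z[t^{\pm 1}][S^{-1}].
\]
The Galois group acts trivially on $M_0(F')$ because $H$ is central. The
elements of $S$ restrict to products of polynomials $1 - t^j$ with
$j \neq 0$. These are non-zero modulo $2$. So $M_0(F')$ maps to the field
${\mathbb F}_2(t)$, and $t$ is not divisible by $2$ in $M_0(F')$.

The $G$-equivariant line bundle $\sO(-1)$ on
$X \times_F \Spec F_0 = \P(V) \times \Spec F_0$ defines a class in
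$M_0(X)$, and hence a module map $f : \KGL \wedge X_+ \to M$. Over $F'$,
this class becomes $t \cdot [\sO(-1)]$, with $[\sO(-1)] \in K_0(X_{F'})$.
Therefore $f(z) = -t$ for every $F'$. This contradicts
Proposition~\ref{prop:obstruction}. \hfill$\square$

\begin{remk}
The group $G$ of Theorem~\ref{thm:main-3} is the Zariski closure of the
union of its finite subgroups $\mu_{2^r} \cdot Q_8$. By
Theorem~\ref{thm:main-1}, the restriction of $\KGL_G$ to every finite
subgroup is cellular. So cellularity cannot be tested on finite subgroups.
\end{remk}

\end{document}
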